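\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\pL}{\phi^2_{\rm L}}
\newcommand{\pH}{\phi^2_{\rm H}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal estimation of sharp variance bounds for treatment effect estimators in the finite population with many covariate values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Covariates sharpen the bounds on the variance of the difference-in-means estimator, but the bounds become harder to estimate as the number $K$ of covariate values grows. When a fixed fraction of $N$ units is enrolled, consistency was known for $K^2\log K=o(N)$ and no rare covariate value. We show that $K=o(N)$ is necessary and sufficient, whatever the frequencies of the values. For $n$ enrolled units in arms of comparable size, we determine the minimax risk up to constants for all $N$, $n$ and $K$ and every moment order $p>2$. We also construct a variance estimator that is conservative in every finite population and converges to the sharp bound when $K=o(N)$. The resulting confidence interval has uniform asymptotic coverage with no condition on the covariates. The consistency and coverage results extend to the Wald estimator under noncompliance.
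\end{abstract}

\section{Introduction}
A confidence interval for the average treatment effect needs a variance estimate. In the finite population framework of \citet{neyman}, the variance of the difference-in-means estimator involves the variance of the unit-level effects, which is not identifiable. \citet{agl} found the sharp bounds given the two marginal outcome distributions, and \citet{ding} gave regression-based bounds that use covariates.

\citet{wang} obtained the sharp bounds given the outcome distributions within each of the $K$ values of a covariate. These bounds cannot be tightened, so the remaining question is how well they can be estimated. Suppose that fixed fractions of the $N$ units enter the two arms. Theorems 2 and 3 of that paper give consistency of a plug-in estimator and coverage of the associated interval. They assume bounded fourth moments, a share at least of order $1/K$ for every covariate value, and $K^2\log K/N\to0$.

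Our first contribution is to solve this estimation problem. The plug-in estimator is consistent as soon as $K/N\to0$ and the squared outcomes are uniformly integrable. If $K/N\not\to0$, no estimator is consistent, whatever the configuration of the covariate. Under bounded fourth moments the minimax risk has order $\{K\log(eN/K)/N\}^{1/2}$. More generally, Theorem \ref{thm:minimax} gives the minimax risk for every sampling fraction, every $K$ and every moment order $p>2$.

Our second contribution concerns inference. We give a variance estimator that is conservative in expectation in every finite population and satisfies the same risk bound as the plug-in estimator. Its confidence interval is uniformly valid for arbitrary covariates. We then prove the threshold $K=o(N)$ and the coverage result for the Wald estimator.

Several works are close to ours. \citet{yu} study sharp bounds in stratified experiments; we return to their result in Section \ref{sec:pf2}. For independent samples, \citet{lin} obtain rates for covariate-assisted bounds under smoothness conditions. \citet{ji} obtain valid bounds by learning dual variables on one part of the sample and evaluating them on the other, and our conservative estimator carries their idea over to finite populations.

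For binary outcomes the sharp bound is essentially an $L_1$ distance. Its minimax rate under independent sampling is $\{K/(n\log n)\}^{1/2}$ when $K/\log K\lesssim n$ and $\log n\lesssim\log K$ \citep{valiant,jiao}. Without covariates the bound is a squared Wasserstein distance. \citet{tran} found the minimax rates for powers of sliced Wasserstein distances away from a critical moment order, at which a gap of $(\log n)^{1/4}$ was left open. Corollary \ref{cor:w2} closes this gap in the univariate quadratic case.

Section \ref{sec:dim} treats the difference-in-means estimator and Section \ref{sec:wald} the Wald estimator. Section \ref{sec:disc} states what remains open. All proofs are in the Appendix.

\section{Estimating the sharp variance bound for the difference-in-means estimator}\label{sec:dim}
\subsection{Preliminaries}
Unit $i=1,\dots,N$ has fixed potential outcomes $y_{1i},y_{0i}$ and a covariate $w_i$. Two disjoint arms of sizes $n_1,n_0\ge2$ are chosen uniformly at random, and $n=n_1+n_0\le N$. For a unit in arm $t$ we observe $(y_{ti},w_i)$. We write $\mu(\cdot)$, $\phi^2(\cdot)$ and $P(\cdot)$ for means, variances and proportions over the $N$ units, all with divisor $N$. The symbols $\E$ and $\PP$ refer to the randomization.

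Let $\tau=y_1-y_0$ and $\theta=\mu(\tau)$. The difference in means $\hat\theta$ is unbiased for $\theta$ and has variance $\sigma^2/(N-1)$, where
\[
\sigma^2=\frac N{n_1}\phi^2(y_1)+\frac N{n_0}\phi^2(y_0)-\phi^2(\tau).
\]
Let $\xi_1,\dots,\xi_K$ be the distinct covariate values. Stratum $k$ consists of the $N_k=N\pi_k$ units with $w_i=\xi_k$, and $F_{t\mid k}$ is the distribution of $y_t$ in it. The sharp bounds for $\phi^2(\tau)$ in \citet[Theorem 1]{wang} are
\begin{align*}
\pL&=\sum_k\pi_k\int_0^1\{F_{1\mid k}^{-1}(u)-F_{0\mid k}^{-1}(u)\}^2du-\theta^2,\\
\pH&=\sum_k\pi_k\int_0^1\{F_{1\mid k}^{-1}(u)-F_{0\mid k}^{-1}(1-u)\}^2du-\theta^2.
\end{align*}
Their plug-in estimators $\hat\phi^2_{\rm L},\hat\phi^2_{\rm H}$ use $\hat\theta$, the shares $\hat\pi_k$ among the enrolled units, and the empirical distributions $\hat F_{t\mid k}$. If arm $t$ contains no unit of stratum $k$, we let $\hat F_{t\mid k}$ be the point mass at zero.

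Regard the bounds as functions of $(y_1,y_0)$. The parallelogram law gives
\begin{equation}\label{eq:HL}
\pH(y_1,y_0)=2\pL(y_1,0)+2\pL(0,y_0)-\pL(y_1,-y_0).
\end{equation}
This identity also holds with L and H interchanged, and for the plug-in estimators. It reduces the statements about $\pH$ in Theorems \ref{thm:plug}--\ref{thm:minimax} to those about $\pL$.

We use the following conditions, in which $\rho>0$ is fixed.
\begin{condition}\label{c:bal}
$\min(n_1,n_0)\ge\rho n$.
\end{condition}
\begin{condition}\label{c:frac}
$\min(n_1,n_0)\ge\rho N$.
\end{condition}
\begin{condition}\label{c:ui}
For $t=0,1$ and all $R\ge0$, $\mu(y_t^2\,1\{|y_t|>R\})\le\eta(R)$. Here $\eta$ is a bounded function, not depending on $N$, with $\eta(R)\to0$ as $R\to\infty$.
\end{condition}
Condition \ref{c:frac} implies Condition \ref{c:bal} and covers the framework of \citet{wang}. Condition \ref{c:ui} follows from a uniform bound on any moment of order $p>2$. The positive constants $c,C$ may change from line to line and depend only on $\rho$ and, where it appears, $p$.

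\subsection{The threshold for consistency}
Let $G_k(r)=\sum_{t=0,1}P(|y_t|>r,\,w=\xi_k)$ and $G=\sum_kG_k$, and define
\[
\Delta=\int_0^\infty r\sum_k\min\big[G_k(r),\{G_k(r)/n\}^{1/2}\big]\,dr .
\]
\begin{theorem}\label{thm:plug}
Under Condition \ref{c:bal}, every population satisfies
\[
\E|\hat\phi^2_{\rm L}-\pL|+\E|\hat\phi^2_{\rm H}-\pH|\le C\Delta .
\]
\end{theorem}

Put $\varepsilon_N=N^{-1}\sum_kN_k^{1/2}$, so that $K/N\le\varepsilon_N\le(K/N)^{1/2}$.
\begin{theorem}\label{thm:iff}
Suppose that Condition \ref{c:frac} holds.

(a) Under Condition \ref{c:ui}, if $K/N\to0$ then $\E|\hat\phi^2_{\rm L}-\pL|+\E|\hat\phi^2_{\rm H}-\pH|\to0$.

(b) Fix any $w_1,\dots,w_N$, and allow the estimator $T$ to depend on all of them. Then
\[
c\,\varepsilon_N\le\inf_T\ \sup_{y_1,y_0\in[-1,1]^N}\E|T-\pL|\le C\varepsilon_N ,
\]
and the same holds for $\pH$. If $K/N\not\to0$, no estimator of either bound is consistent for all sequences of outcomes in $[-1,1]$.
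\end{theorem}

\subsection{The minimax rate}
We now allow any sampling fraction. For $2<p\le\infty$ and $1\le K\le N$, let $\mathcal U_{N,K,p}$ be the class of populations with $\mu(|y_t|^p)\le1$ for $t=0,1$ and with covariates in a given set $\{\xi_1,\dots,\xi_K\}$. Not every value has to occur, and for $p=\infty$ the moment bound means $|y_{ti}|\le1$. Put $\delta_p(x)=1$ for $x\le1$. For $x\ge1$ define $\delta_p(x)$, together with a logarithmic factor $L$, by
\[
\delta_p(x)=\begin{cases}x^{-(1-2/p)},&2<p<4,\\ \{\log(ex)/x\}^{1/2},&p=4,\\ x^{-1/2},&4<p\le\infty,\end{cases}
\qquad
L=\begin{cases}\log(eK),&p\ne4,\\ \log\{eK\log(en)\},&p=4.\end{cases}
\]
\begin{theorem}\label{thm:minimax}
Under Condition \ref{c:bal}, for all $N$, $n$ and $K$,
\[
c\,\delta_p\Big(\frac{\min(N,nL)}K\Big)\le\inf_T\sup_{\mathcal U_{N,K,p}}\E|T-\pL|\le C\,\delta_p\Big(\frac{\min(N,nL)}K\Big),
\]
and the same holds for $\pH$. The plug-in estimators have risk at most $C\delta_p(n/K)$, so they attain the minimax rate under Condition \ref{c:frac}.
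\end{theorem}

Uniformly consistent estimation is therefore possible exactly when $K=o\{\min(N,n\log n)\}$. The term $nL$ reflects sampling error after optimal bias correction. The term $N$ remains even when every unit is enrolled, because no unit reveals both outcomes.

The proof with $K=1$ also applies to independent samples. Write $W_2$ for the quadratic Wasserstein distance.
\begin{corollary}\label{cor:w2}
Let $P_1,P_0$ range over the distributions on $\mathbb R$ with fourth moment at most one. Given independent samples of size $n\ge16$ from each, the minimax mean absolute error for estimating $W_2^2(P_1,P_0)$ has order $\{\log n/(n\log\log n)\}^{1/2}$.
\end{corollary}

\subsection{Conservative estimation and the confidence interval}\label{sec:split}
With small strata the plug-in estimator can err in the unsafe direction.
\begin{example}
Let $n_1=n_0=K=N/2$. Let each stratum contain one unit with $y_1=y_0=1$ and one with $y_1=y_0=-1$. Then $\phi^2(\tau)=0$ and $\sigma^2=4$. Asymptotically half of the strata have one unit in each arm, so $\hat\phi^2_{\rm L}\ge2+o_p(1)$, whatever distribution is used for empty cells. The nominal $95\%$ interval based on $\hat\phi^2_{\rm L}$ has limiting coverage below $84\%$.
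\end{example}

Our remedy starts from a representation of the bound. Let $v=(t,s,s')$ range over $t\in\{0,1\}$ and $|s'|<|s|$. Integration $dv$ means summation over $t$ and integration against $2\,ds\,ds'$. Define
\[
(A_v,B_v)=\begin{cases}\big((s,\infty),(s',\infty)\big),&s>0,\\ \big((-\infty,s),(-\infty,s')\big),&s<0,\end{cases}
\]
and put $a_k(v)=P(y_t\in A_v,w=\xi_k)$ and $b_k(v)=P(y_{1-t}\in B_v,w=\xi_k)$. We show in Section \ref{sec:aux} that
\begin{equation}\label{eq:rep}
\Psi:=\pL+\theta^2=\int\sum_k\{a_k(v)-b_k(v)\}_+\,dv .
\end{equation}
This is the formula of \citet[Theorem 2.11]{bl}, also used by \citet{wang}. We have arranged it so that $a_k(v)$ is always a tail proportion, with $a_k(v)\le G_k(|s|)$.

Independently for $t=0,1$, split arm $t$ at random into a training half of size $\lfloor n_t/2\rfloor$ and a test half. Let $a_k'(v)$ be the proportion of the training half of arm $t$ with $y_t\in A_v$ and $w=\xi_k$. Define $b_k'(v)$ in the same way from arm $1-t$ and $B_v$, and define $a_k'',b_k''$ from the test halves. Set
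\begin{equation}\label{eq:split}
\hat\Psi_{\rm S}=\int\sum_k1\{a_k'>b_k'\}(a_k''-b_k'')\,dv,\qquad \hat\phi^2_{\rm S}=\hat\Psi_{\rm S}-\hat\theta^2 .
\end{equation}
With $\hat\phi_t^2$ the sample variance in arm $t$, with divisor $n_t-1$, let
\[
\hat\sigma^2=\frac N{n_1}\hat\phi_1^2+\frac N{n_0}\hat\phi_0^2-\hat\phi^2_{\rm S}.
\]
\begin{theorem}\label{thm:split}
(a) For every population and all $n_1,n_0\ge2$, $\E(\hat\sigma^2/N)\ge\var(\hat\theta)$.

(b) Under Condition \ref{c:bal}, $\E|\hat\phi^2_{\rm S}-\pL|\le C\Delta$. Hence $\hat\phi^2_{\rm S}$ satisfies the upper bounds stated for $\hat\phi^2_{\rm L}$ in Theorems \ref{thm:iff} and \ref{thm:minimax}.
\end{theorem}

The variance $\sigma^2$ can vanish even when both outcomes vary, for instance if $y_0=-y_1$ and $n_1=n_0=N/2$. To cover such populations we use a floor. Let
\[
\omega_N=\inf_{R\ge1}\{R^2N^{-1/2}+R^{-2}+\eta(R)\},
\]
which tends to zero, and choose $\gamma_N\to0$ with $\gamma_N/\omega_N\to\infty$. Under bounded fourth moments $\gamma_N=N^{-1/5}$ will do. With $q_{\alpha/2}$ the standard normal quantile of order $1-\alpha/2$, let $I_N$ be the interval with endpoints
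\[
\hat\theta\pm q_{\alpha/2}\{\max(\hat\sigma^2,\gamma_N)/N\}^{1/2}.
\]
\begin{theorem}\label{thm:ci}
Let $\mathcal P_N$ be the class of all populations of size $N$ that satisfy Condition \ref{c:ui}, with arbitrary covariates. Under Condition \ref{c:frac},
\[
\liminf_{N\to\infty}\ \inf_{\mathcal P_N}\PP(\theta\in I_N)\ge1-\alpha .
\]
On a subclass where $\sigma^2$ is bounded away from zero, one may take $\gamma_N=0$.
\end{theorem}

Thus $I_N$ is valid for every $K$, and its width is asymptotically that given by the sharp bound whenever this bound can be estimated. By Jensen's inequality, the proofs of Theorems \ref{thm:split} and \ref{thm:ci} remain valid if \eqref{eq:split} is averaged over several or all splits.

\section{Estimating the sharp variance bound for the Wald estimator}\label{sec:wald}
\subsection{The sharp bound under noncompliance}
Let $d_{ti}\in\{0,1\}$ be the treatment that unit $i$ receives if assigned to arm $t$. Call the unit a complier if $d_{1i}>d_{0i}$, and let $\pi_{\rm c}$ be the share of compliers. We keep the identifying assumption of \citet{wang}.
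\begin{assumption}\label{a:iv}
For every unit, $d_{1i}\ge d_{0i}$, and $y_{1i}=y_{0i}$ whenever $d_{1i}=d_{0i}$. Moreover, $\pi_{\rm c}\ge C_0$ for a fixed $C_0>0$.
\end{assumption}
The local average treatment effect is $\theta_{\rm c}=\theta/\pi_{\rm c}$. The Wald estimator is $\hat\theta_{\rm c}=\hat\theta/\hat\pi_{\rm c}$, where $\hat\pi_{\rm c}$ is the difference in means of the treatment received. Estimators are defined arbitrarily when $\hat\pi_{\rm c}=0$. Put $\tilde y_t=y_t-\theta_{\rm c}d_t$, $\tilde\tau=\tilde y_1-\tilde y_0$ and
\[
\sigma_{\rm c}^2=\pi_{\rm c}^{-2}\Big\{\frac N{n_1}\phi^2(\tilde y_1)+\frac N{n_0}\phi^2(\tilde y_0)-\phi^2(\tilde\tau)\Big\}.
\]
Here $\phi^2(\tilde\tau)=\mu(\tau^2)-\pi_{\rm c}\theta_{\rm c}^2$.

The sharp bounds for $\phi^2(\tilde\tau)$ in \citet[Theorem 5]{wang} pair the outcomes of the compliers in each stratum in the same or in the opposite order. Let $\Psi_{\rm c}$ be the integral in \eqref{eq:rep} with only compliers counted in $a_k$ and $b_k$, the divisor still being $N$. Since $(\tilde y_1,\tilde y_0)=(y_1-\theta_{\rm c},y_0)$ for compliers, these bounds are
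\begin{equation}\label{eq:waldbounds}
\begin{aligned}
\tilde\phi^2_{\rm L}&=\Psi_{\rm c}(y_1,y_0)-\pi_{\rm c}\theta_{\rm c}^2,\\
\tilde\phi^2_{\rm H}&=2\Psi_{\rm c}(y_1,0)+2\Psi_{\rm c}(0,y_0)-\Psi_{\rm c}(y_1,-y_0)-\pi_{\rm c}\theta_{\rm c}^2 .
\end{aligned}
\end{equation}
In the second line, outcomes are transformed according to the treatment received, which preserves Assumption \ref{a:iv}.

\subsection{Estimation and the confidence interval}
Under Assumption \ref{a:iv}, for every set $A$,
\begin{equation}\label{eq:complier}
1\{i\text{ is a complier},\,y_{ti}\in A\}=1\{d_{ti}=t,\,y_{ti}\in A\}-1\{d_{1-t,i}=t,\,y_{1-t,i}\in A\}.
\end{equation}
Each complier proportion $a_k$ or $b_k$ is therefore estimated without bias by a difference of two sample proportions, one from each arm. Compute $a_k',b_k'$ in this way from the training halves and $a_k'',b_k''$ from the test halves. With $n_k'$ the number of training units in stratum $k$, let
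\[
\hat\Psi_{\rm c}=\int\sum_k1\{a_k'>b_k',\ |s|^8\le n_k'\}(a_k''-b_k'')\,dv .
\]
The cutoff controls the noise that noncompliers add in the tails.

Define $\check\phi^2_{\rm L},\check\phi^2_{\rm H}$ by substituting $\hat\Psi_{\rm c}$ and $\hat\pi_{\rm c}\hat\theta_{\rm c}^2$ in \eqref{eq:waldbounds}. Let $\check\phi_t^2$ be the sample variance of $y_t-\hat\theta_{\rm c}d_t$ in arm $t$, and put
\[
\hat\sigma_{\rm c}^2=\hat\pi_{\rm c}^{-2}\Big(\frac N{n_1}\check\phi_1^2+\frac N{n_0}\check\phi_0^2-\check\phi^2_{\rm L}\Big).
\]
Let $I_{{\rm c},N}$ have endpoints $\hat\theta_{\rm c}\pm q_{\alpha/2}\{\max(\hat\sigma_{\rm c}^2,\gamma_N)/N\}^{1/2}$.

\begin{theorem}\label{thm:wald}
Suppose that Condition \ref{c:frac} holds. Let $\mathcal P_{{\rm c},N}$ be the class of all populations of size $N$ that satisfy Assumption \ref{a:iv} and Condition \ref{c:ui}.

(a) Along any sequence in $\mathcal P_{{\rm c},N}$ with $K/N\to0$, both $\check\phi^2_{\rm L}-\tilde\phi^2_{\rm L}$ and $\check\phi^2_{\rm H}-\tilde\phi^2_{\rm H}$ tend to zero in probability. The condition $K/N\to0$ is necessary in the sense of Theorem \ref{thm:iff}(b).

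(b) With no condition on the covariates, $\liminf_N\inf_{\mathcal P_{{\rm c},N}}\PP(\theta_{\rm c}\in I_{{\rm c},N})\ge1-\alpha$. On a subclass where $\sigma_{\rm c}^2$ is bounded away from zero, one may take $\gamma_N=0$.
\end{theorem}

Theorems 6 and 7 of \citet{wang} require $K^2\log K\,\max(1,\max_{t,i}y_{ti}^4)=o(N)$ and a complier share at least of order $1/K$ in every stratum. Their coverage result also requires the covariance matrix of $(y_1,y_0,d_1,d_0)$ to be nonsingular, which excludes one-sided noncompliance. None of these conditions is needed here.

\section{Discussion}\label{sec:disc}
When a fixed fraction of the population enters each arm, the sharp bounds can be estimated exactly when the average stratum size diverges. Valid inference does not need even this. Two questions about rates remain open. The lower bound in Theorem \ref{thm:minimax} is in terms of the total sample size, so we do not determine the rate when one arm is of smaller order than the other. Under noncompliance we have found the threshold for consistency but not the minimax rate.

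\appendix
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Appendix}

\section{Auxiliary results}\label{sec:aux}
For real numbers $y_1,y_0$,
\begin{equation}\label{eq:point}
(y_1-y_0)^2=\int1\{y_t\in A_v,\ y_{1-t}\notin B_v\}\,dv .
\end{equation}
To see this, let $y_1>y_0$. The triangle $\{y_0<z<z'<y_1\}$ has area $(y_1-y_0)^2/2$. Its points with $z+z'>0$ correspond to $v=(1,z',z)$ and those with $z+z'<0$ to $v=(0,z,z')$. Up to a null set, no other $v$ contributes.

Under the quantile coupling of two distributions, the events $\{y_t\in A_v\}$ and $\{y_{1-t}\in B_v\}$ are nested. Taking expectations in \eqref{eq:point} within each stratum proves \eqref{eq:rep}. We also use
\[
\int f(|s|)\,dv=16\int_0^\infty rf(r)\,dr,
\]
and the bound $\int_R^\infty rG(r)\,dr\le\eta(R)$, which holds under Condition \ref{c:ui}.

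Let $h_0(u,u')=(u^2-u'^2)_+$. This function is $2|u|$-Lipschitz in $u'$, so
\begin{equation}\label{eq:lip}
|h_0(u+z,u'+z')-h_0(u,u')|\le2|u|(|z|+|z'|)+z^2 .
\end{equation}

Let $\hat q$ be a proportion in a simple random sample of size $\ell\ge1$, with population value $q$. Then
\begin{equation}\label{eq:srs}
\E(\hat q-q)^2\le q/\ell,\qquad \E(\hat q^{1/2}-q^{1/2})^2\le1/\ell .
\end{equation}
Suppose that the sample is drawn from $M$ units, of which $j$ are marked, and contains $X$ marked units. The identity $\binom jx/(x+1)=\binom{j+1}{x+1}/(j+1)$ and Vandermonde's formula give
\begin{equation}\label{eq:inv}
\E\frac1{X+1}\le\frac{M+1}{(j+1)(\ell+1)} .
\end{equation}

The function $\delta_p$ is nonincreasing, and $\delta_p(\lambda x)\ge\lambda^{-1/2}\delta_p(x)$ for $\lambda\ge1$.
\begin{lemma}\label{lem:int}
On $\mathcal U_{N,K,p}$, for $x\ge1$ and $R=x^{1/p}$,
\[
\int_0^Rr\big[\{G(r)/x\}^{1/2}+1/x\big]dr+\int_R^\infty rG(r)\,dr\le C\delta_p(x).
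\]
\end{lemma}
\begin{proof}
For $p=\infty$ we have $R=1$, and $G$ vanishes on $[1,\infty)$, so the claim is immediate. For finite $p$ we have $\int_0^\infty r^{p-1}G\,dr\le1$. The last integral is at most $R^{2-p}=R^2/x=x^{2/p-1}\le\delta_p(x)$, and this also bounds the contribution of $1/x$. By the Cauchy--Schwarz inequality, $\int_0^RrG^{1/2}dr\le1+(\int_1^Rr^{3-p}dr)^{1/2}\le Cx^{1/2}\delta_p(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:plug}}
Let $n_{tk}$ be the number of units of stratum $k$ in arm $t$. Fix a set $A$, and let $q$ and $\hat q$ be its probabilities under $F_{t\mid k}$ and $\hat F_{t\mid k}$. By \eqref{eq:srs},
\[
\E\{(\hat q^{1/2}-q^{1/2})^2\mid n_{1k},n_{0k}\}\le2/(n_{tk}+1),
\]
and this is trivially true when $n_{tk}=0$. Conditioning on the enrolled units and using \eqref{eq:inv}, we obtain $\E\{\hat\pi_k/(n_{tk}+1)\}\le1/n_t$. Hence
\[
\E\{(\hat\pi_k\hat q)^{1/2}-(\pi_kq)^{1/2}\}^2\le2\E\{\hat\pi_k(\hat q^{1/2}-q^{1/2})^2\}+2\E(\hat\pi_k^{1/2}-\pi_k^{1/2})^2\le6/n_t .
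\]

By \eqref{eq:rep}, $\hat\phi^2_{\rm L}+\hat\theta^2=\int\sum_k(\hat a_k-\hat b_k)_+dv$, where $\hat a_k=\hat\pi_k\hat F_{t\mid k}(A_v)$ and $\hat b_k=\hat\pi_k\hat F_{1-t\mid k}(B_v)$. The last display and \eqref{eq:lip} give
\[
\E|(\hat a_k-\hat b_k)_+-(a_k-b_k)_+|\le C\{(a_k/n)^{1/2}+1/n\}.
\]
Since $0\notin A_v$, we have $\E\hat a_k\le a_k$, so the left side is also at most $2a_k$. Use the second bound when $a_k\le1/n$ and the first otherwise. The left side is then at most $C\min\{a_k,(a_k/n)^{1/2}\}$. Summing over $k$ and integrating gives $C\Delta$.

Finally, let $\mu_2=\mu(y_1^2)+\mu(y_0^2)=2\int_0^\infty rG\,dr$. Since $G_k\le2$, we have $\Delta\ge c\mu_2n^{-1/2}$. Therefore
\begin{equation}\label{eq:theta}
\E|\hat\theta^2-\theta^2|\le\var(\hat\theta)+2|\theta|\var(\hat\theta)^{1/2}\le C\mu_2n^{-1/2}\le C\Delta ,
\end{equation}
which completes the proof.\qed

\section{Proof of Theorem \ref{thm:iff}}\label{sec:pf2}
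Since $G_k\le2\pi_k$, we have $\Delta\le CR^2\varepsilon_N+\int_R^\infty rG\,dr$ for every $R$. With Theorem \ref{thm:plug}, this proves (a) and the upper bound in (b).

For the lower bound, generate binary outcomes in two ways. Under the first prior, $y_{1i}=y_{0i}$ are independent fair bits across units. Under the second, all $2N$ outcomes are independent fair bits. Each unit reveals at most one outcome, so the data have the same law under both priors.

Under the first prior $\pL=0$. Under the second, $\pL=N^{-1}\sum_k|\sum_{w_i=\xi_k}\tau_i|-\theta^2$ and $\E\theta^2=1/(2N)$. A sum of $\ell$ of the $\tau_i$ is half a sum of $2\ell$ independent signs. By Khintchine's inequality with its optimal constant $2^{-1/2}$, its mean absolute value is at least $\ell^{1/2}/2$. Write $\E_1,\E_2$ for expectations under the two priors. For any $T$,
\[
\E_1|T|+\E_2|T-\pL|=\E_2(|T|+|T-\pL|)\ge\E_2\pL\ge\frac{\varepsilon_N}2-\frac1{2N}\ge\frac{\varepsilon_N}4,
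\]
because $\varepsilon_N\ge N^{-1/2}\ge2/N$. The minimax risk is thus at least $\varepsilon_N/8$. For outcomes in $[-1,1]$, a consistent estimator clipped to $[0,4]$ would be consistent in mean. This proves the last assertion.\qed

\medskip
\noindent\emph{Remark.} The lower bound uses only that the design does not depend on the outcomes, so it applies to stratified experiments. Theorem 1 in the arXiv version of \citet{yu} asserts consistency for a stratified sharp bound even with strata of bounded size. That part of the assertion cannot hold without further assumptions. Take strata of size four with two treated units. Their bound is then the average over strata of $S_1^2+S_0^2+2S^U$, where $S_t^2$ are the stratum variances and $S^U\le(S_1^2+S_0^2)/2$ is the maximal covariance, all with divisor three. It tends almost surely to $1$ under the first prior and to a smaller constant under the second, although the data have the same law.

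\section{Proof of Theorem \ref{thm:minimax} and Corollary \ref{cor:w2}}
The integrand of $\Delta$ is at most $r\min\{G,(KG/n)^{1/2}\}$. The statement about the plug-in estimators therefore follows from Theorem \ref{thm:plug}, with Lemma \ref{lem:int} if $n\ge K$ and with $\Delta\le1$ otherwise.

For the minimax bounds we follow the strategy of \citet{lns} and \citet{cai} for nonsmooth functionals. We estimate a smooth approximation without bias, and we use two priors that smooth functions cannot tell apart. Poisson sampling with unnormalized weights is used as in \citet{wu}. We work on the square-root scale, which treats small and large counts together.

\subsection{The upper bound}
\begin{lemma}\label{lem:poi}
Let $P_1,P_0$ be any distributions on $\mathbb R\times\{\xi_1,\dots,\xi_K\}$. Define $a_k,b_k,G_k,G$ as before, with $P_t$ as the law of $(y_t,w)$. Let $\mathcal N_1,\mathcal N_0$ be independent Poisson processes with intensities $\nu P_1,\nu P_0$. For $\Omega\ge1$ and $R>0$ there is a statistic $\tilde\Psi$, whose definition does not involve $P_1,P_0$, such that
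\begin{align*}
\E\Big|\tilde\Psi-\int_{|s|\le R}\sum_k(a_k-b_k)_+dv\Big|
&\le C\int_0^Rr\Big\{\Big(\frac{KG(r)}{\nu\Omega^2}\Big)^{1/2}+\frac K{\nu\Omega^2}\Big\}dr\\
&\quad+Ce^{\Omega^2}\Big[\frac1\nu\int_0^Rr^3\Big\{G(r)+\frac K\nu\Big\}dr\Big]^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
\emph{Construction.} Write $\ang u=1+|u|$, so that $\ang u/\ang z\le\ang{u-z}\le\ang u\ang z$. Fix an even probability density $f$ whose Fourier transform $\hat f$ is smooth and supported in $[-1,1]$. Let $\kappa$ have Fourier transform $\hat f(\omega/\Omega)e^{\omega^2/4}$. The convolution of $\kappa$ with the $N(0,1/2)$ density is $\Omega f(\Omega\,\cdot)$, and
\[
\int\ang z^2|\kappa(z)|\,dz\le C\sup_z(1+z^4)|\kappa(z)|\le C(\|\hat\kappa\|_1+\|\hat\kappa^{(4)}\|_1)\le Ce^{\Omega^2/2}.
\]
Let $h=h_0*(\kappa\otimes\kappa)$, which is even in each argument. Almost everywhere, $|\partial_1h_0|\le2\ang u$ and $|\partial_2h_0|\le2\min(\ang{u'},\ang u^2/\ang{u'})$. Hence
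\begin{equation}\label{eq:deriv}
|\partial_1h|\le Ce^{\Omega^2}\ang u,\qquad|\partial_2h|\le Ce^{\Omega^2}\ang{u'}\min(1,\ang u^2/\ang{u'}^2).
\end{equation}
For integers $i,j\ge0$ put $H(i,j)=\E h(\sqrt{\Gamma_i},\sqrt{\Gamma_j'})$, where $\Gamma_i,\Gamma_j'$ are independent unit-scale gamma variables with shapes $i+1/2$ and $j+1/2$. Define
\[
\tilde\Psi=\frac1\nu\int_{|s|\le R}\sum_{k=1}^KH\big(\mathcal N_t(A_v\times\{\xi_k\}),\ \mathcal N_{1-t}(B_v\times\{\xi_k\})\big)\,dv .
\]

\emph{Bias.} Let $X,Y$ be independent Poisson variables with means $\lambda,\lambda'$. By the classical Poisson mixture representation of the noncentral chi-squared law, $(\Gamma_X,\Gamma'_Y)$ is distributed as $(U^2,U'^2)$ for independent $U\sim N(\sqrt\lambda,1/2)$ and $U'\sim N(\sqrt{\lambda'},1/2)$. Hence
\[
\E H(X,Y)=\E h(U,U')=\E h_0(\sqrt\lambda+Z/\Omega,\sqrt{\lambda'}+Z'/\Omega),
\]
where $Z,Z'$ are independent with density $f$. By \eqref{eq:lip}, this differs from $(\lambda-\lambda')_+$ by at most $C(\sqrt\lambda/\Omega+\Omega^{-2})$. Take $(\lambda,\lambda')=(\nu a_k,\nu b_k)$ and use $\sum_ka_k^{1/2}\le(KG)^{1/2}$. This gives the first term of the bound.

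\emph{Variance.} We first show that
\begin{equation}\label{eq:diff}
\begin{aligned}
\|H(X+1,Y)-H(X,Y)\|_2&\le Ce^{\Omega^2},\\
\|H(X,Y+1)-H(X,Y)\|_2&\le Ce^{\Omega^2}\min\Big(1,\frac{1+\lambda}{1+\lambda'}\Big).
\end{aligned}
\end{equation}
Raising $Y$ by one adds an independent standard exponential variable $E$ to $\Gamma'_Y=U'^2$. The interval from $|U'|$ to $(U'^2+E)^{1/2}$ has length at most $(1+E)/\ang{U'}$, and on it $\ang{U'}\le\ang{u'}\le\ang{U'}(1+\sqrt E)$. By \eqref{eq:deriv}, $h$ changes by at most $Ce^{\Omega^2}(1+E)^2\min(1,\ang U^2/\ang{U'}^2)$. Moreover,
\[
\ang U/\ang{U'}\le\ang{U-\sqrt\lambda}\,\ang{U'-\sqrt{\lambda'}}\,\ang{\sqrt\lambda}/\ang{\sqrt{\lambda'}} .
\]
Jensen's inequality now gives the second line of \eqref{eq:diff}. The first follows in the same way from the bound on $\partial_1h$.

The Poincar\'e inequality \citep[Theorem 18.7]{lp} bounds the variance of a square-integrable function of a Poisson process. The bound is the integral, against the intensity, of the mean squared change caused by adding one point.

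Add a point $(y,\xi_k)$ to $\mathcal N_t$. Let $d(y)$ be the smaller of the $P_t$-masses of $[y,\infty)\times\{\xi_k\}$ and $(-\infty,y]\times\{\xi_k\}$. A first argument of $H$ changes only if $y\in A_v$, which forces $|s|<|y|$. A second argument changes only if $y\in B_v$, which forces $b_k(v)\ge d(y)$. Put $\beta=G_k+1/\nu$. By \eqref{eq:diff} and Minkowski's inequality, the change in $\nu\tilde\Psi$ has $L_2$ norm at most
\[
Ce^{\Omega^2}\big\{\min(|y|,R)^2+\Phi(d(y))\big\},\qquad\Phi(z)=\int_0^Rr\min\{1,\beta(r)/z\}\,dr .
\]
The set $\{y:d(y)\le z\}\times\{\xi_k\}$ has $P_t$-mass at most $2z$, and $\Phi$ is nonincreasing. The integral of $\Phi(d(y))^2$ over stratum $k$ is therefore at most $2\int_0^\infty\Phi^2$. Now $\Phi(z)=z^{-1}\int_0^z\varphi$ with $\varphi(z)=\int_0^Rr1\{\beta(r)>z\}dr$. Since $\beta$ is nonincreasing, Hardy's inequality gives
\[
\int_0^\infty\Phi^2\le4\int_0^\infty\varphi^2=4\int_0^R\!\!\int_0^Rrr'\min\{\beta(r),\beta(r')\}\,dr\,dr'=4\int_0^Rr^3\beta(r)\,dr .
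\]
Also $\sum_t\int\min(|y|,R)^4dP_t=4\int_0^Rr^3G\,dr$. Summing over $t$ and $k$, we obtain $\var(\tilde\Psi)\le Ce^{2\Omega^2}\nu^{-1}\int_0^Rr^3(G+K/\nu)\,dr$, as required.
\end{proof}

Let $x=\min(N,nL)/K$. If $x<1$, the estimator $0$ suffices, because $0\le\pL\le\Psi\le4$. Otherwise put $m=\min(n_1,n_0)$, $\nu=m/2$, $R=x^{1/p}$ and $\Omega^2=1+L/8$.

Consider first an ideal experiment. Draw two disjoint uniformly random lists of $\lfloor N/2\rfloor$ units each, and let $P_t$ be the empirical law of $(y_t,w)$ on list $t$. Draw independent Poisson numbers $M_1,M_0$ with mean $\nu$. Read list $t$ at $M_t$ independent uniform positions. Given the lists, this yields the processes of Lemma \ref{lem:poi}.

The real experiment can imitate the ideal one on the event $\max(M_1,M_0)\le m$. Draw the positions in the same way, and fill the distinct positions of list $t$ with distinct units chosen at random from arm $t$. Given the positions, the units read are a uniformly random tuple of distinct units in both experiments. The event fails with probability at most $4/m$ by Chebyshev's inequality, and then we set $\tilde\Psi=0$. Our estimator $T$ is $\tilde\Psi$ clipped to $[0,4]$, minus $\hat\theta^2$.

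By \eqref{eq:lip} and \eqref{eq:srs}, the integrals $\int_{|s|\le R}\sum_k(a_k-b_k)_+dv$ for the lists and for the population differ in mean by at most $C\int_0^Rr\{(KG/N)^{1/2}+K/N\}dr$. The part of $\Psi$ with $|s|>R$ is at most $16\int_R^\infty rG\,dr$. The bound in Lemma \ref{lem:poi} is concave in $G$, so after averaging over the lists it holds with the population $G$. Lemma \ref{lem:int} and \eqref{eq:theta} give
\[
\E|T-\pL|\le C\delta_p(x)+CV^{1/2},\qquad V=\frac{e^{L/4}}n\Big[1+\int_0^Rr^3\{G(r)+K/n\}dr\Big].
\]
We have $K/n\le L/x$. The integral $\int_0^Rr^3G\,dr$ is at most $1$ for $p\ge4$, and at most $R^{4-p}=R^4/x$ for $p<4$. Hence
\[
V\le\frac{Ce^{L/4}L^2}{Kx}\max(1,R^4/x)\le\frac{Ce^{L/2}}K\max(x^{-1},x^{4/p-2}).
\]
If $p\ne4$, then $e^L=eK$ and the maximum equals $\delta_p(x)^2$. If $p=4$, then $n\le Kx$ gives $e^L=eK\log(en)\le eK^2\log(ex)$. In both cases $V\le C\delta_p(x)^2$, which proves the upper bound.

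\subsection{Block populations}
For $x\ge1$ there are positive integers $J,\ell_1,\dots,\ell_J$ and levels $r_j>0$ with $r_{j+1}=2r_j$ such that
\begin{equation}\label{eq:blocks}
\sum_j\ell_j\le x,\qquad\sum_j\ell_jr_j^p\le x,\qquad\sum_jr_j^2\ell_j^{1/2}\ge cx\,\delta_p(x).
\end{equation}
For $p=\infty$ the middle condition is read as $r_J\le1$. For $p>4$ take $J=1$, $\ell_1=\lfloor x\rfloor$ and $r_1=1$. For $p<4$ take $J=1$, $\ell_1=1$ and $r_1=x^{1/p}$. For $p=4$ take $J=1+\lfloor\log_{32}x\rfloor$, $\ell_j=16^{J-j}$ and $r_j^4=x/(J\ell_j)$; the last sum is then $(Jx)^{1/2}$.

In a \emph{block population}, every unit either is null, with $y_1=y_0=0$, or belongs to a block $(k,j)$. Units in that block have $w=\xi_k$ and both outcomes in $\{r_j/2,r_j\}$. Let $D_{kj}$ be the number of them with $y_1=r_j$ minus the number with $y_0=r_j$, and let $q$ be the share of non-null units. Sorting the outcomes in a stratum matches each block with itself, and $\theta=(2N)^{-1}\sum r_jD_{kj}$. With the Cauchy--Schwarz inequality this gives
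\begin{equation}\label{eq:blockval}
\Psi=\frac1{4N}\sum_{k,j}r_j^2|D_{kj}|,\qquad(1-q)\Psi\le\pL\le\Psi .
\end{equation}

\subsection{The lower bound $c\,\delta_p(N/K)$}\label{sec:lb1}
Let $K'=\min(K,\lfloor N/2\rfloor)\ge K/3$ and $x=N/(2K')$. For $k\le K'$ put $\ell_j$ units in block $(k,j)$, and make all other units null. By \eqref{eq:blocks}, such a population lies in $\mathcal U_{N,K,p}$ and has $q\le1/2$.

Choose between $r_j/2$ and $r_j$ by the two priors of Section \ref{sec:pf2}. The data have the same law under both, and $\pL=0$ under the first. Under the second, \eqref{eq:blockval} gives
\[
\E\pL\ge\frac{K'}{16N}\sum_jr_j^2\ell_j^{1/2}\ge c\,\delta_p(N/K).
\]
As before, the minimax risk is at least half of this.

\subsection{The lower bound $c\,\delta_p(nL/K)$}\label{sec:lb2}
\begin{lemma}\label{lem:prior}
There are distributions $\Pi_+,\Pi_-$ on $\mathbb R$ with finite fourth moments and $\E_-|Z|>\E_+|Z|$ that have the following property. For all $b\in\mathbb R$ and $\Omega>0$, the Poisson mixtures with random mean $(b+Z)^2/\Omega^2$, $Z\sim\Pi_\pm$, are within $Ce^{-\Omega^2/8}$ of each other in total variation.
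\end{lemma}
\begin{proof}
Let $F(z)=e^{iz}(1-iz)^{-6}$. This is the characteristic function of $S=1+\Gamma$, where $\Gamma$ is a gamma variable of shape six. On the real line put $\psi=\operatorname{Re}F$, so that $\psi(z)=\E\cos(zS)$ and $|\psi(z)|\le(1+z^2)^{-3}$. Integrating against $e^{-\epsilon|z|}$ and letting $\epsilon\to0$ gives $\int\psi=0$ and $\int|z|\psi(z)\,dz=-2\E S^{-2}<0$. Let $\Pi_\pm$ be the normalized positive and negative parts of $\psi$.

The entire functions $f_j(z)=e^{-z^2}z^{2j}/j!$ satisfy $\sum_{j\ge0}|f_j(z)|=e^{2(\operatorname{Im}z)^2}$. The two mixtures differ at $j$ by a fixed multiple of the real part of $\int f_j((b+z)/\Omega)F(z)\,dz$. The integrand is analytic in the upper half-plane and decays in horizontal strips, so the contour can be moved to $\operatorname{Im}z=y>0$. There $|F(z)|\le e^{-y}\{1+(\operatorname{Re}z)^2\}^{-3}$. The absolute differences thus sum to at most $Ce^{2y^2/\Omega^2-y}$. Take $y=\Omega^2/4$.
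\end{proof}

Let $c_0=\E_-|Z|-\E_+|Z|$, and fix $A\ge1$ with $Ac_0\ge\E_+Z^2+\E_-Z^2$. Let $\zeta\in(0,1)$ be a small constant. We will choose large constants $C_1,C_2,C_3$ in this order, depending on $\zeta$. The constants $C$ below depend on none of these four. If $N<C_3nL$, the claim follows from Section \ref{sec:lb1}, so assume $N\ge C_3nL$.

\emph{The priors.} Put $K'=\min(K,\lfloor nL\rfloor)$ and $x=nL/K'$, so that $\delta_p(x)\ge c\,\delta_p(nL/K)$. Take the blocks \eqref{eq:blocks}, and set $\Omega^2=C_1L$ and $\nu=C_2n$. For $k\le K'$ and $j\le J$ draw independent $Z_{kj}$, all from $\Pi_+$ or all from $\Pi_-$. Give the types $(y_1,y_0,w)=(r_j,r_j/2,\xi_k)$ and $(r_j/2,r_j,\xi_k)$ the respective weights
\[
\lambda_{kj}=(A\ell_j^{1/2}+Z_{kj})^2/\Omega^2,\qquad\lambda'_{kj}=A^2\ell_j/\Omega^2 .
\]
Give the null type $(0,0,\xi_1)$ weight $\nu$, and let $\Lambda\ge\nu$ be the total weight. Draw the $N$ units independently, with probabilities proportional to the weights. Define
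\[
W=\frac1{4\nu}\sum_{k,j}r_j^2|\lambda_{kj}-\lambda'_{kj}|,\qquad S=\frac{AK'}{\nu\Omega^2}\sum_jr_j^2\ell_j^{1/2}\ge\frac{c\,\delta_p(x)}{C_1C_2}.
\]
Since $\Omega^2(\lambda_{kj}-\lambda'_{kj})=2A\ell_j^{1/2}Z_{kj}+Z_{kj}^2$, the choice of $A$ and Minkowski's inequality give
\begin{equation}\label{eq:sep}
\E_-W-\E_+W\ge c_0S/4,\qquad\E_\pm W^2\le CS^2 .
\end{equation}

\emph{The target is close to $W$.} We have $\E_\pm(\lambda_{kj}+\lambda'_{kj})\le C\ell_j/\Omega^2$. Given the weights, $D_{kj}/N$ has mean $(\lambda_{kj}-\lambda'_{kj})/\Lambda$ and variance at most $(\lambda_{kj}+\lambda'_{kj})/(\nu N)$. For large $C_3$ it follows that
\[
\E_\pm|\Psi-\nu W/\Lambda|\le CS(\nu\Omega^2/N)^{1/2}\le\zeta S .
\]
Consider $q$, $\Lambda/\nu-1$ and, for finite $p$, the two moments $\mu(|y_t|^p)$. By \eqref{eq:blocks}, each has mean at most $CK'x/(\nu\Omega^2)=C/(C_1C_2)$, which is at most $\zeta^2$ for large $C_2$. The event $\mathcal G$ that all of them are at most $\zeta$ has probability at least $1-4\zeta$. On $\mathcal G$ the population belongs to $\mathcal U_{N,K,p}$, and \eqref{eq:blockval} gives $|\pL-W|\le|\Psi-\nu W/\Lambda|+2\zeta W$. Hence
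\begin{equation}\label{eq:close}
\E_\pm\big(|\pL-W|\,1_{\mathcal G}\big)\le C\zeta S .
\end{equation}

\emph{The laws of the data are close.} The data are a randomized function of the $n$ types of the enrolled units, which are independent given the weights. Consider instead independent Poisson counts of the types, with the weights as means. Listed in random order, these points supply $n$ independent types unless their total is below $n$. That event has probability at most $\zeta$ for large $C_2$.

By Lemma \ref{lem:prior}, the laws of the count vector under the two priors are within $CK'Je^{-\Omega^2/8}$ in total variation. We have $K'J\le e^{2L}$, since $J=1$ for $p\ne4$ and $J\le\log(enL)\le L\log(en)$ for $p=4$. The distance is thus at most $\zeta$ for large $C_1$. The two laws of the data are therefore within $3\zeta$.

\emph{Conclusion.} Let $T$ have maximal risk $\mathcal R$, and let $\bar T$ be $T$ clipped to $[0,B]$ with $B=\zeta^{-1/2}S$. By \eqref{eq:sep} and \eqref{eq:close},
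\[
\E_\pm|\bar T-W|\le\mathcal R+C\zeta S+4\zeta B+\E_\pm W^2/B\le\mathcal R+C\zeta^{1/2}S .
\]
Also $|\E_+\bar T-\E_-\bar T|\le3\zeta B$. Thus $c_0S/4\le2\mathcal R+C\zeta^{1/2}S$, and a small $\zeta$ gives $\mathcal R\ge c_0S/16$. Together with Section \ref{sec:lb1}, this proves Theorem \ref{thm:minimax}.\qed

\subsection{Proof of Corollary \ref{cor:w2}}
Take $K=1$ and $p=4$, so that $\delta_4(nL)$ has the stated order. For the upper bound, apply Lemma \ref{lem:poi} with $\nu=n/2$ to the first $M_t$ observations of sample $t$. The calculation after that lemma applies with $x=nL$ and without the error due to the lists.

For the lower bound, use Section \ref{sec:lb2} with $2n$ in place of $n$, and let $P_t$ be the law of $y_t$ under the normalized weights. Then $W_2^2(P_1,P_0)=\nu W/\Lambda$ exactly, and the two samples are a function of $2n$ independent types. Define $\mathcal G$ through $\Lambda/\nu-1$ and the fourth moments of $P_1,P_0$. The rest of the argument is unchanged.\qed

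\section{Proof of Theorem \ref{thm:split}}
Write $\chi_k=1\{a_k'>b_k'\}$ and $D(v)=\sum_k\chi_k(a_k''-b_k'')$. Let $Q(v)=P(y_t\in A_v,\,y_{1-t}\notin B_v)$, so that $\int Q\,dv=\mu(\tau^2)$ by \eqref{eq:point}. Let $Q^*(v)$ be the same proportion among all units outside the two training halves. These units form a simple random sample of size at least $N/2$, so $\E Q^*=Q$.

(a) Given the training halves, each test half is a simple random sample of the remaining units. For a unit of stratum $k$,
\[
\chi_k\big(1\{y_{ti}\in A_v\}-1\{y_{1-t,i}\in B_v\}\big)\le1\{y_{ti}\in A_v,\ y_{1-t,i}\notin B_v\}.
\]
Averaging over the remaining units gives
\begin{equation}\label{eq:dual}
\E\{D(v)\mid\text{training halves}\}\le Q^*(v).
\end{equation}
Thus $\E\hat\Psi_{\rm S}\le\mu(\tau^2)$. Since $\E\hat\theta^2\ge\theta^2$, we get $\E\hat\phi^2_{\rm S}\le\phi^2(\tau)$. As $\E\hat\phi_t^2=N\phi^2(y_t)/(N-1)$, it follows that $\E\hat\sigma^2\ge N\sigma^2/(N-1)=N\var(\hat\theta)$.

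(b) Fix $k$ and $v$ and drop them from the notation. Checking the two values of $\chi$ shows that
\begin{equation}\label{eq:select}
|\chi(a''-b'')-(a-b)_+|\le|a'-a|+|b'-b|+|a''-a|+|b''-b| .
\end{equation}
Let $E$ be the right side with each of the six proportions replaced by its square root. Then $\E E^2\le C/n$ by \eqref{eq:srs}. If $\chi=1$, all six square roots are at most $\sqrt a+E$, so the right side of \eqref{eq:select} is at most $2(\sqrt a+E)E$. If $\chi=0$, then $\sqrt a-\sqrt b\le E$ and $(a-b)_+\le2\sqrt aE$. The left side of \eqref{eq:select} therefore has mean at most $C\{(a/n)^{1/2}+1/n\}$.

Next, $\chi b''\le2a'+2\cdot1\{a'>0\}(\sqrt{b''}-\sqrt{b'})^2$. Condition on the two arms and on the split of arm $t$. Then $a'$ is fixed, while $b'$ and $b''$ are proportions in simple random samples from arm $1-t$. By \eqref{eq:srs}, the last square has conditional mean at most $C/n$. Since $\PP(a'>0)\le na$, we obtain
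\begin{equation}\label{eq:tail}
\E\,\chi|a''-b''|\le Ca .
\end{equation}
The left side of \eqref{eq:select} thus has mean at most $C\min\{a,(a/n)^{1/2}\}$. Sum over $k$, integrate, and use \eqref{eq:theta}.\qed

\section{Proof of Theorem \ref{thm:ci}}
It suffices to treat an arbitrary sequence of populations in $\mathcal P_N$. Given the training halves, $D(v)$ is a difference of two test-half proportions. By \eqref{eq:srs} and \eqref{eq:dual}, $\E\{D(v)-Q(v)\}_+\le CN^{-1/2}$. Use this for $|s|\le R$ and \eqref{eq:tail} for $|s|>R$. Optimizing over $R$ gives
\begin{equation}\label{eq:oneside}
\E\{\hat\Psi_{\rm S}-\mu(\tau^2)\}_+\le C\omega_N .
\end{equation}
By truncation at $R$, the sample mean of $y_t^2$ has mean absolute error at most $CR^2N^{-1/2}+2\eta(R)$. The sample means of $y_t$ have error $O_p(N^{-1/2})$. Hence $\hat\sigma^2\ge\sigma^2-O_p(\omega_N)$. Condition \ref{c:ui} also gives $\max_{t,i}y_{ti}^2\le N\omega_N$.

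Pass to a subsequence along which $\sigma^2/\gamma_N$ converges in $[0,\infty]$. If the limit is zero, the coverage tends to one by Chebyshev's inequality.

Otherwise $\omega_N/\sigma^2\to0$, which is also the case when $\sigma^2$ is bounded away from zero. The finite population central limit theorem \citep[Theorem 4]{li} states that $(\hat\theta-\theta)/\var(\hat\theta)^{1/2}$ is asymptotically standard normal if
\[
\max_{t,i}\frac{\{y_{ti}-\mu(y_t)\}^2}{n_t^2\var(\hat\theta)}\to0 .
\]
This ratio is $O(\omega_N/\sigma^2)$. Since also $\hat\sigma^2/\sigma^2\ge1-o_p(1)$, the coverage is at least $1-\alpha-o(1)$.\qed

\section{Proof of Theorem \ref{thm:wald}}
Now $a_k,b_k$ are the complier proportions, $\chi_k$ is the indicator in $\hat\Psi_{\rm c}$, and $D=\sum_k\chi_k(a_k''-b_k'')$. Let $e_k$ be the right side of \eqref{eq:select}. Every proportion involved has population value at most $\pi_k$, so $\E e_k\le CN_k^{1/2}/N$ by \eqref{eq:srs}.

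If $\chi_k=1$, then $0\le b_k\le a_k+e_k$, so that $|a_k''-b_k''|\le a_k+2e_k$. In that case also $|s|\le N_k^{1/8}$. For $R\ge1$ it follows that
\begin{equation}\label{eq:ctail}
\E\int_{|s|>R}|D|\,dv\le16\eta(R)+\frac CN\sum_{k:\,N_k>R^8}N_k^{3/4}\le C\{\eta(R)+R^{-2}\}.
\end{equation}
Moreover, $\theta_{\rm c}$ is bounded, and $\hat\pi_{\rm c}-\pi_{\rm c}$ and $\hat\theta_{\rm c}-\theta_{\rm c}$ are $O_p(N^{-1/2})$.

(a) For $|s|\le R$, inequality \eqref{eq:select} gives
\[
|\chi_k(a_k''-b_k'')-(a_k-b_k)_+|\le e_k+\pi_k1\{n_k'<R^8\}.
\]
By \eqref{eq:inv} and Markov's inequality, $\PP(n_k'<R^8)\le CR^8/N_k$. With \eqref{eq:ctail} we obtain
\[
\E|\hat\Psi_{\rm c}-\Psi_{\rm c}|\le C\{R^2\varepsilon_N+R^{10}K/N+\eta(R)+R^{-2}\}.
\]
Let $N\to\infty$ and then $R\to\infty$. The transformed populations in \eqref{eq:waldbounds} also lie in $\mathcal P_{{\rm c},N}$, so both estimators are consistent. Under perfect compliance the bounds reduce to $\pL$ and $\pH$, and Theorem \ref{thm:iff}(b) gives necessity.

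(b) By \eqref{eq:complier}, inequality \eqref{eq:dual} still holds, because noncompliers contribute zero to its left side. Given the training halves, $D(v)$ is a signed sum of four test-half proportions. With \eqref{eq:ctail} in place of \eqref{eq:tail}, we obtain \eqref{eq:oneside} for $\hat\Psi_{\rm c}$. Hence $\check\phi^2_{\rm L}\le\phi^2(\tilde\tau)+O_p(\omega_N)$.

The sample means of $y_t$, $d_t$ and $y_td_t$ have error $O_p(N^{-1/2})$, and that of $y_t^2$ has error $O_p(\omega_N)$. Thus $\check\phi_t^2=\phi^2(\tilde y_t)+O_p(\omega_N)$, and so $\hat\sigma_{\rm c}^2\ge\sigma_{\rm c}^2-O_p(\omega_N)$.

Finally, $\hat\pi_{\rm c}(\hat\theta_{\rm c}-\theta_{\rm c})$ is the difference in means for the outcomes $\tilde y_1,\tilde y_0$. It has mean zero and variance $\pi_{\rm c}^2\sigma_{\rm c}^2/(N-1)$. We have $\max_{t,i}\tilde y_{ti}^2=O(N\omega_N)$, and $\hat\pi_{\rm c}/\pi_{\rm c}\to1$ in probability. The subsequence argument in the proof of Theorem \ref{thm:ci} now applies with $\sigma_{\rm c}^2$ in place of $\sigma^2$.\qed

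\end{document}
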